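# Supergroups built from Clifford or Fermi operators: a classification with regard to electronic Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Lie superalgebras generated by products of Clifford operators, and all adjoint-closed Lie superalgebras of operators that contain the Fermi operators. The latter are assembled from a free part and three kinds of blocks: sl(N/N), the queer superalgebra sq(N), and an algebra with a cubic supercharge for each compact simple Lie algebra. Charge conservation leaves only the first kind. We then find the full on-site supersymmetry of every Hamiltonian whose common bond term commutes with the uniform Fermi operators, and we list the two-body cases. The list contains a family of multi-band extensions of the Essler–Korepin–Schoutens model with exact ground states on every lattice.

## 1 Introduction

Several models of correlated electrons are supersymmetric. The t-J model has a U(1/2) symmetry at $2t=J$, and the model of Essler, Korepin and Schoutens (EKS) has a U(2/2) symmetry [1]. Okumura [2] showed that the products of the Clifford operators of one site span the generators of U(N/N). He also proposed an $n$-band Hamiltonian with this symmetry for $N=2^{2n-1}$. It contains $2n$-body interactions.

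That construction gives one superalgebra for each number of modes. We ask which superalgebras can be built in this way at all, and which Hamiltonians have them as symmetries.

- Theorem 1 identifies the superalgebra generated by any connected set of Clifford products that contains an odd product. The general case reduces to this one and to the known ungraded case.
- Theorem 2, the main result, lists all adjoint-closed superalgebras containing the Fermi operators. The other generators may be arbitrary polynomials.
- Theorem 3 classifies the corresponding bond Hamiltonians. If they are two-body and conserve charge, nonlinear supersymmetry comes only from decoupled copies of the EKS model or from unused modes. Without charge conservation there is one more model for each compact simple Lie algebra of rank at least two.

For the ordinary commutator, the Lie algebras generated by Pauli or Clifford products were classified by Aguilar, Cichy, Eisert and Bittel [3]; see also [4,5]. We borrow the use of binary vectors and graphs from that literature. Its results do not cover the graded bracket, for which the binary form is not alternating and the elementary moves are not invertible.

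Theorem 2 rests on the classification of skew-symmetric prolongations by Nagy [6] and Olmos and Reggiani [7]. The cubic algebras that occur in it are known from work of Kostant and others [8]. Related graded algebras appear in Kac's classification [9], and the abstract structure of unitary Lie superalgebras was studied by Azam and Neeb [10]. To our knowledge the three theorems below, and the new models, have not appeared before. Superalgebras that satisfy neither of our hypotheses, such as the U(1/2) of the t-J model, are not classified here.

Let $V$ be a real Euclidean space of dimension $m$. The complex Clifford algebra $C(V)$ is generated by Hermitian operators with $\{\gamma(u),\gamma(v)\}=2(u,v)$. We extend $\gamma$ complex-linearly and write $\gamma_\mu$ for the operators of an orthonormal basis. For even $m$ the Fermi operators are $c_l=(\gamma_{2l-1}+i\gamma_{2l})/2$. A site with $n$ bands of electrons has $m=4n$.

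A *string* is an ordered product $\gamma_A=\prod_{\mu\in A}\gamma_\mu$. The strings of length $p$ span a space $C^p(V)\cong\Lambda^pV\otimes\mathbb C$, which does not depend on the basis. The graded commutator is

$$
[\gamma_A,\gamma_B\}=\begin{cases}\pm2\gamma_{A\triangle B}&|A\cap B|\ \text{odd},\\ 0&|A\cap B|\ \text{even}.\end{cases}\tag{1.1}
$$

The derivative $\partial_vX=\frac12[\gamma(v),X\}$ is contraction with $v$. We identify the real quadratic elements with $so(V)$. A *superalgebra* is a complex subspace of $C(V)$ that is the sum of its even and odd parts and is closed under the graded commutator.

A *block* is a subspace $W\subset V$, of dimension $d$, of one of the following two types.

| Type | Condition on $W$ | $\mathfrak s(W)$ | $\omega(W)$ |
|---|---|---|---|
| unitary | $d\ge4$ | $\bigoplus_{p<d}C^p(W)$ | $\gamma_1\cdots\gamma_d$ |
| cubic | $W$ is a compact simple Lie algebra with invariant metric | $C^0\oplus C^1(W)\oplus\mathrm{ad}(W)_{\mathbb C}$ | $\sum_{a<b<c}f_{abc}\gamma_a\gamma_b\gamma_c$ |

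Here $f_{abc}$ are the structure constants, and $\mathrm{ad}(W)\subset so(W)$ is spanned by the $\partial_v\omega$.

Write $\mathfrak s_d=\bigoplus_{p<d}C^p(\mathbb R^d)$. For even $d$ this is sl(N/N) with $N=2^{d/2-1}$, and adding $\omega$ gives the complexified algebra of U(N/N), as in [2]. For odd $d$ it is sq(N) with $N=2^{(d-1)/2}$, and adding $\omega$ gives q(N).

For both types of block, $[\omega,\omega\}$ is a scalar and

$$
[\mathfrak s+\mathbb C\omega,\ \mathfrak s+\mathbb C\omega\}=[\mathfrak s,\mathfrak s\}=\mathfrak s.\tag{1.2}
$$

For a unitary block, (1.1) never produces the longest string. Any other nonconstant $\gamma_A$ is proportional to the bracket of $\gamma_a\gamma_x$ with $\gamma_{(A\setminus a)\cup x}$, where $a\in A$ and $x\notin A$. For a cubic block, the Jacobi identity says that $\omega$ commutes with $\mathrm{ad}(W)$. Hence $\partial_v(\omega^2)=[\partial_v\omega,\omega]=0$, so $\omega^2$ is a scalar. The rest of (1.2) follows from the simplicity of $W$.

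## 2 The classification of superalgebras built from Clifford or Fermi operators

### 2.1 Superalgebras generated by Clifford strings

Identify a string with a vector of $\mathbb F_2^m$, so that $a\cdot b=|A\cap B|\bmod 2$. The string $a$ is odd when $a\cdot a=1$. By (1.1), a set $G$ of strings generates the span of the smallest set $S\supset G$ satisfying

$$
a,b\in S,\quad a\cdot b=1\quad\Longrightarrow\quad a+b\in S.\tag{2.1}
$$

Join two generators by an edge when $a\cdot b=1$. Different components of this graph have vanishing brackets, and a component with only even strings is covered by [3]. We therefore assume that $G$ is connected and contains an odd string.

Let $L$ be the linear span of $G$, let $R=L\cap L^\perp$, and put $d=\dim L/R$. The form on $L/R$ is nondegenerate and not alternating, so it has an orthonormal basis [11]. The vectors $y\in L$ with $y\cdot x=x\cdot x$ for all $x\in L$ form a coset $w+R$. In any orthonormal basis of $L/R$, the class of $w$ is the sum of all the basis vectors.

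**Theorem 1.**

*(a) Suppose that $L/R$ has an orthonormal basis in which every generator has at most two nonzero coordinates. Then there are orthonormal $e_1,\dots,e_d\in L$ and sets $P,D\subset R$ containing $0$ such that*

$$
S=\bigcup_i(e_i+P)\ \cup\ \bigcup_{i<j}(e_i+e_j+D)\ \cup\ (P+P).\tag{2.2}
$$

*Here $P+D=P$, and $D$ is a subgroup if $d\ge3$.*

*(b) Otherwise $d\ge3$ and*

$$
S=G\cup\bigl(L\setminus(w+R)\bigr).\tag{2.3}
$$

*The generated superalgebra is a direct sum of $|R|$ copies of $\mathfrak s_d$, extended by the generators that lie in $w+R$.*

The strings in $R$ are even and commute with every string in $L$. Case (a) thus consists of linear and quadratic expressions in $d$ Clifford operators, with central coefficients.

*Proof.* Call three odd vectors $a,b,c\in S$ a *path* if $a\cdot b=b\cdot c=1$ and $a\cdot c=0$. Under the hypothesis of (a), the vectors with at most two nonzero coordinates modulo $R$ are closed under (2.1), and there is no path. It suffices to prove (2.2) when there is no path, and (2.3) when there is one.

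*No path.* Let $O$ be the set of odd vectors of $S$. If an even $x\in S$ has $x\cdot a=1$ for some $a\in O$, then $x=a+(a+x)$ lies in the span of $O$. So each generator lies in this span or is orthogonal to it. By connectedness, $O$ spans $L$.

The relation $a\cdot b=1$ is an equivalence relation on $O$. Equivalent vectors have the same products with all of $O$, so they agree modulo $R$. Representatives $e_1,\dots,e_d$ of the classes therefore give an orthonormal basis of $L/R$. If $x\in S\setminus R$ is even, then $x\cdot e_i=1$ for some $i$. Then $x+e_i\in O$, so $x\in e_i+e_j+R$ for some $j\ne i$.

Each generator thus has a support of one or two indices. These supports cover $\{1,\dots,d\}$, and adjacent generators have intersecting supports. Vectors with supports $\{1,j\}$ and $\{j,k\}$ produce one with support $\{1,k\}$. Hence, for every $j>1$, some $x_j\in S$ has support $\{1,j\}$. Replace $e_j$ by $e_1+x_j$. Then all $e_i$ and all $e_i+e_j$ belong to $S$.

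Put

$$
P_i=\{r\in R:e_i+r\in S\},\qquad D_{ij}=\{r\in R:e_i+e_j+r\in S\}.
$$

These sets contain $0$. For distinct indices, (2.1) gives $P_i+D_{ij}\subset P_j$ and $D_{ij}+D_{jk}\subset D_{ik}$. So they do not depend on the indices and have the stated properties. (For $d=1$ take $D=\{0\}$.) No generator lies in $R$, and (2.1) produces an element of $R$ exactly from two equivalent odd vectors. This proves (2.2).

*A path $a,b,c$.* The vectors $a$, $c$ and $f=a+b+c$ are orthonormal. Rule (2.1) gives successively $0$, $a+b$, $b+c$, $f=(a+b)+c$ and $a+c=f+b$. So $S$ contains the whole space $E_0=\langle a,b,c\rangle$.

For a subspace $E$ with $E_0\subset E\subset L$, consider the linear functionals $\phi_x(u)=x\cdot u$ and $\pi(u)=u\cdot u$ on $E$. Call $E$ *good* if $S$ contains every $u\in E$ with $\phi_u\ne\pi$. The space $E_0$ is good.

For good $E$, the set $B=E\setminus S$ satisfies

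$$
|B|<|E|/8.\tag{2.4}
$$

Indeed, $B$ lies in the coset $\{u:\phi_u=\pi\}$ of the radical of $E$. That radical has index at least 8. If the index is exactly 8, the coset contains $b\in S$.

We claim that, for good $E$,

$$
x\in S,\quad y\in x+E,\quad\phi_x\ne0,\quad\phi_y\ne\pi\quad\Longrightarrow\quad y\in S.\tag{2.5}
$$

Suppose first that $\phi_x\ne\phi_y+\pi$, and put $u=x+y$. The two independent conditions

$$
\phi_x(v)=1,\qquad(\phi_y+\pi)(u+v)=1
$$

have $|E|/4$ solutions $v\in E$. By (2.4), some solution has both $v$ and $v'=u+v$ in $S$. The first condition gives $x+v=y+v'\in S$. The second says $(y+v')\cdot v'=1$, so $y\in S$.

If instead $\phi_x=\phi_y+\pi$, choose $z\in x+E$ with $\phi_z\notin\{0,\pi,\phi_x+\pi,\phi_y+\pi\}$. This is possible because $\phi_z$ takes at least eight values. Apply the first case to the pairs $(x,z)$ and $(z,y)$. This proves (2.5).

Now let $g\in G\setminus E$ have $\phi_g\ne0$. We show that $E'=E+\langle g\rangle$ is good. By (2.5), $S$ contains every $y\in E'$ whose functional on $E$ differs from $\pi$. It remains to treat $y\in E'$ with $\phi_y=\pi$ on $E$ and $y\cdot g\ne g\cdot g$. For such $y$ we have $x\cdot(x+y)=1$ for every $x\in g+E$. Choose this $x$ with $\phi_x\notin\{0,\pi\}$. Then $x$ and $x+y$ are both in $S$, and hence so is $y$.

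Thus every generator lies in a maximal good subspace $E$ or is orthogonal to it. They are not all orthogonal to it, since $E$ contains an odd vector. Connectedness gives $E=L$.

Finally, if $y=x+x'$ with $x\cdot x'=1$, then $y\cdot x\ne x\cdot x$. So (2.1) never produces an element of $w+R$, and (2.3) follows.

The strings of $L$ span the tensor product of $C(\mathbb R^d)$ with the commutative semisimple algebra spanned by the strings of $R$. The latter has dimension $|R|$, which gives the last assertion. ∎

For example, let $m\ge3$. The $m$ strings $\gamma_1,\dots,\gamma_{m-1}$ and $\gamma_1\cdots\gamma_m$ are connected and span $\mathbb F_2^m$. The last one is $w$, so case (b) applies and they generate all of $C(V)$. Fewer strings cannot span $\mathbb F_2^m$. Hence, for $N=2,4,8,\dots$, exactly $2\log_2(2N)$ strings are needed to generate the $4N^2$ operators of U(N/N) in [2].

### 2.2 Superalgebras containing the Fermi operators

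We now allow arbitrary polynomials as generators. We use the following result.

**Prolongation theorem** ([6, Theorem 1.1]; see also [7]). *Let $\mathfrak h$ be a proper subalgebra of $so(W)$ acting irreducibly on the Euclidean space $W$. Suppose that some nonzero 3-form has all its contractions in $\mathfrak h$. Then $W$ is the adjoint representation of the compact simple Lie algebra $\mathfrak h$, and the 3-forms with this property are the multiples of the Cartan form $f_{abc}$.*

The same conclusion holds trivially for $\mathfrak h=so(3)$ and $\dim W=3$.

**Theorem 2.** *Let $\mathfrak g\subset C(V)$ be a superalgebra that is closed under the adjoint and contains $C^0\oplus C^1(V)$. Then there is an orthogonal decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_r$, in which $V_1,\dots,V_r$ are blocks, such that*

$$
\mathfrak g=\mathfrak n\oplus\mathfrak a,\qquad\mathfrak n=C^0+C^1(V)+\sum_{i=1}^r\mathfrak s(V_i),\tag{2.6}
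$$

$$
\mathfrak a\subset C^2(V_0)\oplus\mathbb C\omega_1\oplus\dots\oplus\mathbb C\omega_r,\qquad\omega_i=\omega(V_i).\tag{2.7}
$$

*The space $\mathfrak a$ is graded and adjoint-closed, and its even part is closed under commutators. Conversely, all such data define a superalgebra of this kind.*

*We may require that the $\omega_i$ of each cubic block has a nonzero coefficient in some element of $\mathfrak a$. The decomposition is then unique up to order.*

*Proof.* The converse follows from (1.2), since operators on orthogonal subspaces have vanishing brackets. We prove the direct statement by induction on $\dim V$.

*Step 1: quadratic and cubic elements.* The space $\mathfrak g$ is stable under every $\partial_v$. If an element of $\mathfrak g$ has degree at most three, its quadratic and cubic components lie in $\mathfrak g$. So do their real and imaginary parts, by closure under the adjoint.

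Put $\mathfrak h=\mathfrak g\cap so(V)$. Decompose $V$ into orthogonal irreducible $\mathfrak h$-subspaces $W_j$, and choose an adapted basis.

Let $X\in\mathfrak g$ have highest component $X_p$ of degree $p\ge3$. Every $(p-2)$-fold or $(p-3)$-fold derivative of $X_p$ lies in $\mathfrak g$. The quadratic ones preserve each $W_j$. Hence no string of $X_p$ meets two different $W_j$, and

$$
X_p=\sum_jX_{p,j},\qquad X_{p,j}\in C^p(W_j).\tag{2.8}
$$

Call $W=W_j$ *active* if some real cubic $T\in\mathfrak g$ has a nonzero component $T_W$. For $v\in W$ we then have $\partial_vT_W=\partial_vT\in\mathfrak h\cap so(W)$. Apply the prolongation theorem to the restriction $\mathfrak h_W$ of $\mathfrak h$ to $W$. There are two cases.

- **Cubic case.** $W$ is a cubic block, $\mathfrak h_W=\mathrm{ad}(W)$, and $T_W$ is a multiple of $\omega(W)$ for every cubic $T\in\mathfrak g$.
- **Unitary case.** $\mathfrak h_W=so(W)$ and $\dim W\ge4$.

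In both cases $\mathfrak h_W\subset\mathfrak h$. Indeed, $\mathfrak h\cap so(W)$ is a nonzero ideal of $\mathfrak h_W$, and $\mathfrak h_W$ is simple unless it is $so(4)$. In that case the contractions of $T_W$ span an $so(3)$ fixing a vector, which lies in neither simple ideal.

In the unitary case we also have $\mathfrak s(W)\subset\mathfrak g$. For $Z\in so(W)$, the element $[Z,T_W]=[Z,T]$ lies in $\mathfrak g$. The real module $\Lambda^3W$ is irreducible and nontrivial, so $C^3(W)\subset\mathfrak g$. Now let $4\le|A|<\dim W$, and choose distinct $a,a'\in A$ and an index $x\notin A$ of $W$. By (1.1), $\gamma_A$ is proportional to the bracket of $\gamma_a\gamma_{a'}\gamma_x$ with the string on $(A\setminus\{a,a'\})\cup\{x\}$. Induction on $|A|$ gives the assertion.

*Step 2: all active subspaces are cubic.* In this case $\mathfrak g$ has no element of degree $p\ge4$. Otherwise take a string in some $X_{p,j}\neq0$ and differentiate along $p-3$ of its directions. This gives a nonzero $Y\in\mathfrak g\cap C^3(W_j)$. So $W_j$ is active and $Y$ is a multiple of $\omega(W_j)$. But $\partial_vY=0$ for each direction $v$ that was used, whereas $\partial_v\omega(W_j)\ne0$ because a simple Lie algebra has no center.

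Take the active subspaces as $V_1,\dots,V_r$ and the sum of the others as $V_0$. By Step 1, $\mathfrak h$ is the direct sum of the $\mathrm{ad}(V_i)$ and a subalgebra of $so(V_0)$. The cubic elements of $\mathfrak g$ lie in the span of the $\omega_i$. This gives (2.6) and (2.7).

*Step 3: some active subspace $W$ is unitary.* We first show that

$$
\mathfrak g\subset C(W)+C(W^\perp).\tag{2.9}
$$

Call a string *mixed* if it meets both $W$ and $W^\perp$. Suppose that $X\in\mathfrak g$ contains a mixed string, and choose a longest one. Differentiate along all its directions except one in $W$ and one in $W^\perp$. The result is

$$
Y=Y_1+Y_2+Y_3\in\mathfrak g,
$$

where $Y_1\in C(W)$, $Y_2\in C(W^\perp)$, and $Y_3\ne0$ is a combination of mixed quadratic strings.

For $Z\in so(W)$ we have $[Z,Y_2]=0$ and $[Z,Y_1]\in\mathfrak s(W)\subset\mathfrak g$. Hence $[Z,Y_3]\in\mathfrak g$. This element is mixed and quadratic, and $\mathfrak h$ preserves $W$, so it vanishes. But $W\otimes W^\perp$ has no nonzero $so(W)$-invariant. This contradiction proves (2.9).

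Define

$$
\mathfrak g'=\{X'\in C(W^\perp):X'+\alpha\,\omega(W)\in\mathfrak g\text{ for some }\alpha\in\mathbb C\}.
$$

By (2.9), $\mathfrak g\subset\mathfrak s(W)+\mathbb C\omega(W)+\mathfrak g'$. The space $\mathfrak g'$ is graded and adjoint-closed, and it contains $C^0\oplus C^1(W^\perp)$. The bracket of two homogeneous lifts $X'+\alpha\omega$ and $Y'+\beta\omega$ is $[X',Y'\}$ plus a scalar. Therefore

$$
[\mathfrak g',\mathfrak g'\}\subset\mathfrak g\cap C(W^\perp)\subset\mathfrak g'.
$$

The induction hypothesis applies to $\mathfrak g'$. By (1.2) and the last inclusion, the algebras $\mathfrak s(V_i)$ of its blocks lie in $\mathfrak g$. Add $W$ to this list of blocks. We obtain

$$
\mathfrak n\subset\mathfrak g\subset\mathfrak n\oplus C^2(V_0)\oplus\bigoplus_i\mathbb C\omega_i.
$$

Let $\mathfrak a$ be the intersection of $\mathfrak g$ with the right side of (2.7). It has the stated properties.

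*Step 4: uniqueness.* In the construction above, every cubic $\omega_i$ occurs in $\mathfrak a$. Given any decomposition with this property, take all components of degree at least three of elements of $\mathfrak g$, and differentiate them down to degree two. The results span the complexification of $\mathfrak k=\bigoplus_i\mathfrak k_i$, where $\mathfrak k_i$ is $so(V_i)$ or $\mathrm{ad}(V_i)$ according to the type of the block. So $\mathfrak k$ depends only on $\mathfrak g$. Its common kernel is $V_0$. The $V_i$ are its nontrivial irreducible subspaces, and they are pairwise inequivalent. ∎

**Corollary 1.** *Let $X\in C^p(V)$ be Hermitian, with $p\ge3$. Suppose that $X\notin C(W)+C(W^\perp)$ for every subspace $W\ne0,V$. Then the Fermi operators and $X$ generate $\mathfrak s_m$ if $p<m$, and $C(V)$ if $p=m$. The only exception occurs when $X$ is proportional to the Cartan form of a compact simple Lie algebra structure on $V$.*

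*Proof.* The hypothesis forces $V$ to be a single block in Theorem 2. If this block is cubic, $X$ is proportional to $\omega$. If it is unitary, the generated algebra contains $\mathfrak s_m$, and it contains $\omega$ exactly when $p=m$. ∎

**Corollary 2.** *If $m$ is even and $\mathfrak g$ also contains the number operator $\sum_lc_l^\dagger c_l$, then every block is unitary and of even dimension. After a unitary change of orbitals, each block is the algebra sl(N/N) of [2] on a subset of the orbitals.*

*Proof.* The number operator supplies a complex structure $J\in\mathfrak h$, which preserves every block. On a cubic block $J$ would equal $\mathrm{ad}\,v$ for some $v$. This is impossible, since $J$ is invertible and $\mathrm{ad}\,v$ is not. ∎

## 3 Examples from condensed matter physics

Place a copy $\gamma_j(v)$ of the Clifford operators at each site $j$ of a finite graph with at least one bond. Operators at different sites anticommute. For $X\in C(V)$ let $X_j$ be its copy at site $j$. The on-site symmetry of an even Hermitian Hamiltonian $H$ is

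$$
\mathfrak g(H)=\Bigl\{X\in C(V):\Bigl[\sum_jX_j,\,H\Bigr]=0\Bigr\}.
$$

This is an adjoint-closed superalgebra.

Suppose that $H$ commutes with the uniform Fermi operators $\sum_jc_{jl}$ and their adjoints, as the models of [1,2] do at their supersymmetric points. Then Theorem 2 describes $\mathfrak g(H)$, whatever the range or order of the interaction. If $H$ also conserves charge, Corollary 2 shows that the blocks of [2] are the only possible ones.

We next consider Hamiltonians in which each bond term commutes with the uniform operators. Put

$$
\psi_{jk}=\frac{\gamma_j+\gamma_k}{\sqrt2},\qquad\chi_{jk}=\frac{\gamma_j-\gamma_k}{\sqrt2}.
$$

These are two mutually anticommuting Clifford families. An even two-site operator commutes with all the $\psi_{jk}(v)$ exactly when it is a polynomial in $\chi_{jk}$. With the same term on every bond, the Hamiltonian is therefore

$$
H=-t\sum_{\langle jk\rangle}h(\chi_{jk}),\qquad t\neq0,\tag{3.1}
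$$

where $h\in C(V)$ is even and Hermitian. It is two-body when $h$ has degree at most four.

For even $m$, conjugation by $\omega(V)(\chi_{jk})$ fixes $\psi_{jk}$ and reverses $\chi_{jk}$, so it exchanges the two sites. The multi-band model of [2] is thus the case where $h$ is proportional to the longest string, of degree $4n$. The EKS model is the case $m=4$.

**Theorem 3.** *Let $H$ be given by (3.1).*

*(a) The algebra $\mathfrak g(H)\cap so(V)$ is the stabilizer of $h$. For any block $W$, the algebra $\mathfrak s(W)+\mathbb C\omega(W)$ lies in $\mathfrak g(H)$ if and only if $h$ commutes with the quadratic part of $\mathfrak s(W)$. These algebras, the stabilizer and $C^0\oplus C^1(V)$ span $\mathfrak g(H)$.*

*(b) Suppose that $H$ is two-body, and let $V_0,\dots,V_r$ be the decomposition of $\mathfrak g(H)$. Then*

$$
h=h_0+\sum_{V_i\ \mathrm{cubic}}\gamma(v_i)\,\omega_i+\sum_{\substack{V_i\ \mathrm{unitary}\\ \dim V_i=4}}a_i\,\omega_i,\tag{3.2}
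$$

*where $h_0\in C(V_0)$ is even and Hermitian of degree at most four, $v_i\in V_0$, and $a_i\in\mathbb R$. Conversely, every such $h$ has all these blocks as symmetries.*

*(c) If in addition $m$ is even and $H$ conserves charge, the first sum in (3.2) is absent. Every block then either carries a decoupled EKS model or consists of modes that do not appear in $H$.*

*Proof.* (a) We first reduce to one bond. The commutator $[X_1+X_2,h(\chi_{12})]$ is symmetric under exchange of the two sites. Write it as $B+A_1+A_2+b$. Here $B$ contains only strings meeting both sites, $A$ has no constant term, and $b$ is a scalar.

If the sum of these commutators over all bonds vanishes, linear independence of strings gives $B=0$, then $\sum_j\deg(j)A_j=0$, and then $b=0$. So $X\in\mathfrak g(H)$ exactly when the commutator on one bond vanishes.

For $X\in C^p(V)$, substitution of $\gamma_1=(\psi+\chi)/\sqrt2$ and $\gamma_2=(\psi-\chi)/\sqrt2$ gives

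$$
X_1+X_2=2^{1-p/2}\sum_{I:\ p-|I|\ \mathrm{even}}\pm\,\psi_I\,(\partial_IX)(\chi),
$$

where $\partial_I$ is the product of the derivatives along the index set $I$. Since $h(\chi)$ commutes with the $\psi$'s, such an $X$ lies in $\mathfrak g(H)$ exactly when all its derivatives of even degree commute with $h$. This includes $X$ itself when $p$ is even. The case $p=2$ proves the first assertion.

If $h$ commutes with $so(W)$, it commutes with the whole even part of $C(W)$, so $C(W)\subset\mathfrak g(H)$. For a cubic block, the even derivatives of $\omega$ are scalars or elements of $\mathrm{ad}(W)$. This proves the second assertion. In particular each $\omega_i$ of Theorem 2 lies separately in $\mathfrak g(H)$, which proves the third.

(b) By (a), $h$ is invariant under each $\mathfrak k_i$. It is therefore a combination of products of elements of $C(V_0)$ with invariants of the blocks.

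The invariants of a unitary block are spanned by $1$ and $\omega_i$. Those of a cubic block form an exterior algebra with one generator of degree three, namely $\omega_i$, and all other generators of odd degree at least five [12]. So in degree at most four they too are spanned by $1$ and $\omega_i$.

A product of two different $\omega_i$ has degree at least six. The even Hermitian combinations of degree at most four are exactly (3.2). The converse follows from (a).

(c) This follows from (b) and Corollary 2. ∎

The first sum in (3.2) gives the new models. Let $W$ be any compact simple Lie algebra, and let $V=W\oplus\mathbb Re$ with $e$ a unit vector. If $\dim V$ is odd, add one unused Clifford operator per site to form a Fock space. Scale the structure constants so that the anti-Hermitian operator $\omega$ satisfies $\omega^2=-1$. Then $h=\gamma(e)\omega$ is Hermitian, $h^2=1$, and

$$
H_W=-t\sum_{\langle jk\rangle}\ \sum_{a<b<c}f_{abc}\,\chi_{jk}(e)\,\chi^a_{jk}\chi^b_{jk}\chi^c_{jk}.\tag{3.3}
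$$

By Theorem 3, this two-body Hamiltonian conserves the cubic supercharge $\sum_j\omega(W)_j$ on every graph. For $W=su(2)$ it is the EKS model. For $W=su(2q)$ it has $q^2$ bands, all coupled.

**Proposition.** *For $t>0$, the ground-state energy of $H_W$ is $-t$ times the number of bonds. It is attained by product states.*

*Proof.* Since $h^2=1$, the stated value is a lower bound.

Choose a Cartan subalgebra $\mathfrak t\subset W$ and root vectors $E_\alpha$. The $\gamma(E_\alpha)$ with $\alpha>0$ are annihilation operators. Let $\mathcal N$ be their common kernel in any unitary Clifford module. We compute $\omega$ on $\mathcal N$, following [8].

In the root basis, $\omega$ has two kinds of terms. A term with three root vectors has roots summing to zero. No two of them are opposite, so the three factors anticommute. One of the roots is positive, so the term vanishes on $\mathcal N$.

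Every other term is a Cartan operator times $[\gamma(E_\alpha),\gamma(E_{-\alpha})]$. This commutator acts on $\mathcal N$ as a fixed scalar. So $\omega$ acts on $\mathcal N$ as $\gamma(y)$ for a fixed $y\in\mathfrak t\otimes\mathbb C$. The space $\mathcal N$ is invariant under $\gamma(\mathfrak t)$. Since $\omega^\dagger=-\omega$ and $\omega^2=-1$, we get $y=ix$ for a real unit vector $x\in\mathfrak t$.

If $\Omega\in\mathcal N$ also satisfies $\gamma(e-ix)\Omega=0$, then

$$
h\Omega=i\gamma(e)\gamma(x)\Omega=\gamma(e)^2\Omega=\Omega.
$$

The vectors $e-ix$ and $E_\alpha$, $\alpha>0$, span an isotropic subspace $K\subset V\otimes\mathbb C$. Hence there is a product state annihilated by $\gamma_j(K)$ at every site. It is annihilated by every $\chi_{jk}(K)$ as well. The computation above, applied to the family $\chi_{jk}$, gives $h(\chi_{jk})=1$ on this state for every bond. ∎
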